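\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{{\sf P}}
\newcommand{\EE}{{\sf E}}
\newcommand{\QQ}{{\sf Q}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\hR}{\widehat R}
\newcommand{\one}{\mathbf 1}
\newcommand{\mucr}{\mu_{cr}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\title{Phase transition for the annealed Ising model\\ on critical Lorentzian triangulations}
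\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ising model coupled to Lorentzian (causal) triangulations in the annealed
setting, at the critical value of the cosmological constant. At all sufficiently high and all
sufficiently low temperatures we construct the infinite-volume measure. We prove that
its triangulation has Hausdorff dimension two and that the lengths of its slices converge,
after rescaling, to a squared Bessel process of dimension four. The spins are spontaneously
magnetized at low temperature and are not at high temperature. The proofs rest on a contraction
of relative entropy, which yields the critical fixed point of the transfer operator
without solving the model.
\end{abstract}

\section{Introduction}

Causal Dynamical Triangulations were proposed by Ambj{\o}rn and Loll \cite{AL} as a
discretization of two-dimensional quantum gravity with a distinguished time direction.
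Without matter the model is well understood, because it is encoded by a Galton--Watson
tree. At the critical cosmological constant it has an infinite-volume limit \cite{MYZ}. This
limit has Hausdorff dimension two \cite{DJW}, and its slice lengths have a diffusion limit \cite{SYZ}.

The basic model of gravity interacting with matter is obtained by weighting each triangulation
with its Ising partition function. We call this model \emph{annealed}. For Euclidean
triangulations it was solved by Kazakov \cite{Ka}. The causal version was introduced by
Ambj{\o}rn, Anagnostopoulos and Loll \cite{AAL}. Simulations and series expansions
\cite{AAL,BL} indicate that it has a magnetization transition and that its geometry remains
two-dimensional. No solution is known, and the Ising weight destroys the branching structure on which
the results without matter depend.

Krikun and Yambartsev \cite{KY} proved a phase transition for the \emph{quenched} model, in which
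the triangulation is sampled first and does not feel the spins. They left the annealed problem open.
Later work on the annealed model gave upper and lower bounds for the critical line
$\mucr(\beta)$ \cite{HSYZ,CH,NT}. For $\mu$ sufficiently far above that line, where one expects
the surface to be a thin tube, a limiting measure was constructed in \cite{HSYZ} (with spins on
triangles), and absence of magnetization at high temperature was proved in \cite{NT}.
As far as we know, on the critical line itself neither the existence of a limit, nor its dimension,
nor a phase transition has been established for any $0<\beta<\infty$.
The construction of an annealed measure on infinite triangulations is mentioned as open in \cite{BSW}.

The goal of this paper is to settle these three questions at high and at low temperature.
In both regimes we construct the annealed measure on the critical line and show that its
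slice lengths have the same scaling limit as in pure gravity. We then show that the two regimes
are different phases. Intermediate temperatures are not covered. In particular we prove neither
that the transition point is unique nor that its exponents are those of Onsager.

One cannot simply expand around pure gravity, because pure gravity is itself critical and
the value of $\mucr(\beta)$ is unknown. We separate instead a slow variable, the length of a slice,
from the fast ones, its spins. Passing through a strip erases most of the information carried
by the spins, and the random change of geometry cannot restore it. We use this contraction in a
rapidly convergent iteration, in the manner of Kolmogorov's scheme in KAM theory.
The contraction is derived from a theorem of Caputo, Menz and Tetali \cite{CMT}, and is applied
through the duality between entropy contraction and hypercontractivity that goes back to
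Ahlswede and G\'acs \cite{AG}. At low temperature we borrow from \cite{KY} the idea of
obstructing short contours by disjoint vertical paths.

Section~2 contains the definitions and the results. The fixed point is constructed in Section~3 and the
infinite-volume measure in Section~4. Sections~5 and~6 treat the spins at low and at high temperature.

\section{Definitions and Main Results}

\begin{definition}
A Lorentzian triangulation $T$ of height $N\le\infty$ is a triangulation of the cylinder
$S^1\times[0,N]$ with the following properties. Each \emph{slice} $S^1\times\{j\}$ is a cycle with $k_j$ vertices,
$1\le k_j<\infty$, and $k_0=1$. Each triangle lies in a \emph{strip} between two consecutive
slices, with one side on one of them and the opposite vertex on the other.
The triangulation is \emph{closed} if $1\le N<\infty$ and $k_N=1$.
\end{definition}

Triangulations are taken up to orientation-preserving homeomorphisms that preserve each slice.
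Loops and multiple edges are allowed. A triangle is an \emph{up-triangle} or a
\emph{down-triangle} according as its horizontal side lies on the lower or on the upper slice of its strip.
The vertex of slice $0$ is the \emph{root}. We write $V(T)$ for the vertex set, $F(T)$ for the
number of triangles, and $T_j$ for the part of $T$ between slices $0$ and $j$.
This is the ball of radius $j$ around the root.

\subsection{Ising model on Lorentzian triangulations -- annealed case}

Put spins $\sigma_u=\pm1$ on the vertices and let
\begin{equation}\label{Xi}
\Xi(\beta,\mu)=\sum_{T\text{ closed}}\ \sum_\sigma
\exp\Big(-\mu F(T)+\beta\sum_{\langle u,u'\rangle}\sigma_u\sigma_{u'}\Big).
\end{equation}
The critical cosmological constant is $\mucr(\beta)=\inf\{\mu:\Xi(\beta,\mu)<\infty\}$.
If $\Xi(\beta,\mucr(\beta))$ is finite, its terms define a probability measure $\QQ_\beta$ on pairs
$(T,\sigma)$, and we set
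\[ \PP_{\beta,N}=\QQ_\beta(\,\cdot\mid \text{the height of $T$ is at least $N$}). \]
Local convergence means convergence in law of $(T_j,\sigma|_{T_j})$ for every $j$.

\begin{theorem}\label{T1}
There exist $0<\beta_h<\beta_0<\infty$ such that the following holds for every
$\beta\in[0,\beta_h]\cup[\beta_0,\infty)$.
\begin{itemize}
\item[(a)] $\Xi(\beta,\mucr(\beta))<\infty$, and $\QQ_\beta(\text{\rm height}\ge N)\asymp 1/N$.
\item[(b)] As $N\to\infty$, $\PP_{\beta,N}$ converges locally to a probability measure $\PP_\beta$
on infinite Lorentzian triangulations with spins.
\item[(c)] There is $D=D(\beta)>0$ such that under $\PP_\beta$
\[ \big(N^{-1}k_{\lfloor Nt\rfloor}\big)_{t\ge0}\ \Longrightarrow\ \big(\tfrac D2|B_t|^2\big)_{t\ge0} \]
in the Skorokhod topology, where $B$ is a standard Brownian motion in $\mathbb R^4$.
\item[(d)] The Hausdorff dimension is two: $\log F(T_N)/\log N\to2$ $\ \PP_\beta$-a.s.
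\end{itemize}
\end{theorem}

Let $\sigma_0$ be the spin at the root and $M_j$ the sum of the spins on slice $j$.

\begin{theorem}\label{T2}
For $\beta\ge\beta_0$ we have $\PP_\beta=\frac12(\PP_\beta^++\PP_\beta^-)$, where $\PP_\beta^\pm$ are mutually
singular and are exchanged by the spin flip. For a.e.\ $T$ their conditional laws given $T$ are two
different Gibbs measures of the Ising model on $T$. With an absolute constant $C$,
\[ \EE_\beta^+\sigma_0\ge1-Ce^{-4\beta},\qquad
\liminf_{j\to\infty}\EE_\beta^+\frac{M_j}{k_j}\ge1-Ce^{-2\beta}>0. \]
\end{theorem}

\begin{theorem}\label{T3}
For $\beta\le\beta_h$ we have $M_j/k_j\to0$ $\ \PP_\beta$-a.s., and $\EE_\beta[\sigma_0M_j/k_j]$ decays exponentially in $j$.
For $\PP_\beta$-a.e.\ $T$ the Ising model on $T$ at inverse temperature $\beta$ has only one Gibbs measure.
\end{theorem}

\subsection{A weakly coupled model}

We treat both regimes at once. Let $\eps_1,\eps_2,\eps_3\in[0,\eps]$, and put spins $\pm1$ on the
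vertices and on the triangles of a closed triangulation. Join each triangle by \emph{bonds} to its three corners,
with coupling $\eps_1$ at the left end of its horizontal side and $\eps_2$ at the other two corners.
Join it also to its right neighbour in the strip, with coupling $\eps_3$.
A bond with coupling $\eps_i$ between spins $s,s'$ has the factor $1+\eps_iss'$.
In the \emph{weak model} a configuration has weight
\[ e^{-\lambda|V(T)|}\,2^{-|V(T)|-F(T)}\prod(\text{bond factors}). \]

\begin{lemma}\label{Lred}
Let $0<\eps<1$, and let $\beta$ be small enough or large enough. There are couplings in $[0,\eps]$
such that, with $\lambda=2\mu+{\rm const}(\beta)$, the total weights of $T$ in \eqref{Xi} and in the weak model
agree up to a factor independent of $T$. Local convergence of the weak model, conditioned on height
at least $N$, implies that of the Ising model. For small $\beta$ the vertex spins of the weak model are the Ising spins.
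\end{lemma}

\begin{proof}
A closed triangulation has $2|V|-2$ triangles and $3|V|-2$ edges. Constant factors attached to vertices,
edges or triangles are therefore absorbed in $\lambda$.

For small $\beta$ we use the star--triangle transformation. Take $\eps_1=\eps_2=a$ and $\eps_3=0$, where
$e^{2\beta}=(1+3a^2)/(1-a^2)$. Averaging over the spin of a triangle with corner spins $\sigma,\sigma',\sigma''$ gives
$1+a^2y$, where $y=\sigma\sigma'+\sigma'\sigma''+\sigma''\sigma\in\{3,-1\}$. This is proportional to $e^{\beta y/2}$.
Every edge occurs twice as a side of a triangle, except for the two boundary loops, whose weight is constant.

For large $\beta$ we use Kramers--Wannier duality. Put $\tau=e^{-2\beta}$ and take
$\eps_1=\sqrt\tau$, $\eps_2=0$, $\eps_3=\tau$. Let $T^*$ be the adjacency graph of the triangles.
Averaging over the vertex spins gives $\prod(1+\tau ss')$, a product over the edges of $T^*$.
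Averaging over the triangle spins then gives $\sum_\Gamma\tau^{|\Gamma|}$, a sum over the even subgraphs of $T^*$.
This is the contour expansion of the Ising partition function of $T$.
Given $T$, the Ising expectation of $\prod\sigma_u\sigma_{u'}$ over a set of edges is obtained
by changing $\tau$ to $-\tau$ on the dual edges. It thus equals the expectation in the weak model of
$\prod(1-\tau ss')/(1+\tau ss')$ over these dual edges, which is a bounded local function.
Odd products of Ising spins have mean zero. This proves the claim on local convergence.
\end{proof}

Sections~3 and~4 are about the weak model with $\eps$ small.

\section{The critical fixed point}

Without matter, summing over one strip maps the weight $s^m$ of an upper slice of length $m$ to the weight
$(1-s)^{-n}-1$ of a lower slice of length $n$. The model is governed by the map
$s\mapsto e^{-\lambda}/(1-s)$, whose two fixed points merge at $s=1/2$ when $\lambda=\log4$ \cite{AL}.
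In this section we construct the analogue of this double fixed point, with $s^m$ replaced by a function of the spins.

We use two small absolute constants $\iota$ and $b$. We also use small parameters $\kappa,q,\delta_0,\eps$, which are
chosen in this order. Unless stated otherwise, $C$ and $c$ are positive constants independent of these four parameters.

\subsection{The transfer operator}

The spins of a slice form a nonempty word. We always write $n=|v|$ and $m=|w|$ for the lengths of words
$v$ and $w$, and we also write $n$ for the function $v\mapsto|v|$.

A strip above $v$ is described by integers $d_1,\dots,d_n\ge0$ with $m=\sum d_i\ge1$.
Vertex $i$ is the apex of a fan of $d_i$ down-triangles, which is followed by the up-triangle on the edge $(i,i+1)$.
Define $S(v,w)$ as follows: take $2^{-m}$ times the product of the bond factors of the strip, average it over the
triangle spins and over the $m$ cyclic placements of $w$ on the upper slice, and sum over the strips.
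Put $\omega(v)=2^{-n}/n$. Then $\omega(v)S(v,w)$ is $2^{-n-m}/(nm)$ times a sum over strips with one marked vertex on
each side. Reflecting the strip, we get
\begin{equation}\label{sym}
\omega(v)S(v,w)=\omega(w)S(w,v).
\end{equation}

We allow three more letters $*,\hat+,\hat-$ on the lower slice. The spin $\sigma$ at vertex $i$ enters only through a product
$g(\sigma)$ of $d_i+2$ bond factors. For the new letters we replace this product by
\[ g(*)=(1-\eps)^{d_i+2},\qquad g(\hat\sigma)=\frac{g(\sigma)-(1-q)g(*)}{q}. \]
By Bernoulli's inequality, $g(*)\le g(\hat\sigma)\le g(*)\,(g(\sigma)/g(*))^{1/q}$.
So for small $\eps$ the product of all factors of a strip lies between $e^{-\iota(n+m)}$ and $e^{\iota(n+m)}$,
whatever the letters. Write $x\prec v$ if $x_i\in\{*,\hat v_i\}$ for all $i$, and let $\#x$ be the number of letters
of $x$ other than $*$. Then
\begin{equation}\label{erase}
S(v,w)=\sum_{x\prec v}q^{\#x}(1-q)^{n-\#x}S(x,w).
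\end{equation}
One should think of $x$ as a copy of $v$ in which most letters are erased.

For a function $U$ on words put $\|U\|=\sup_v|U(v)|/|v|$. Let $\cB$ be the set of functions $\Phi$ on words in $\pm$
with $\|\Phi+n\log2\|\le\iota$. For $\Phi\in\cB$ define the Markov kernel
\[ P_\Phi(v,w)=S(v,w)e^{\Phi(w)}/Se^\Phi(v). \]
The contribution of $(d_1,\dots,d_n)$ to $Se^\Phi(v)$ is $2^{-m}$, up to a factor between $e^{\pm2\iota(n+m)}$.
Apply Cram\'er's bounds for independent geometric variables of mean one. If $\iota$ is small enough, we obtain
$|\log Se^\Phi-n\log2|\le n/10+C$ and
\begin{equation}\label{tails}
P_\Phi(v,\{m<n/2\})\le Ce^{-cn},\qquad P_\Phi(v,\{m\ge y\})\le Ce^{-cy}\quad(y\ge2n).
\end{equation}
By Jensen's inequality, if $\Phi$ and $\Phi+U$ are in $\cB$, then
\begin{equation}\label{jensen}
P_\Phi U\le\log Se^{\Phi+U}-\log Se^\Phi\le P_{\Phi+U}U.
\end{equation}
Let $v^k$ be the word $v$ repeated $k$ times. When the limit exists, put
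\[ \hR\Phi(v)=\lim_{k\to\infty}k^{-1}\log Se^\Phi(v^k). \]
This is a function on words in five letters, and $R\Phi$ denotes its restriction to words in $\pm$.
The map $\hR$ is monotone, $\|\hR\Phi\|\le1$, and by \eqref{tails} and \eqref{jensen}
\begin{equation}\label{lip}
\|\hR\Phi-\hR\Phi'\|\le2\|\Phi-\Phi'\|.
\end{equation}
Existence of the limit is preserved under limits in norm within $\cB$.

\subsection{Functionals and their pressure}

For either alphabet, let $\cL_r$ be the space of functions
$U(v)=\sum_{i=1}^nf(v_{i+1},\dots,v_{i+r})$, with indices modulo $n$. Let $\cX$ be the closure of $\bigcup_r\cL_r$ in norm.
The size of the interaction in $U\in\cX$ is measured by the seminorm
\[ [U]=\inf\Big\{\sum_rr^3\|U_r\|\ :\ U=an+\sum_rU_r,\ \ a\in\mathbb R,\ U_r\in\cL_r\Big\}. \]
For a function $g$ on a finite product space, let $\osc_ig$ be its largest increment when coordinate $i$ is changed.
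Let $H_{ik}(g)$ be the largest absolute value of its mixed second difference in the coordinates $i$ and $k$,
and put $H(g)=\max_i\sum_{k\ne i}H_{ik}(g)$.

\begin{lemma}\label{Lsemi}
{\rm(i)} On words of any fixed length, $\osc_iU$ and $H(U)$ are at most $C[U]$. Also $|U(vw)-U(v)-U(w)|\le C[U]$.

{\rm(ii)} Let $\xi\ge1$. If $\dist(U,\cL_r)\le Be^{-r/\xi}$ for all $r$ and $\|U\|\le\gamma\le B/2$, then
$[U]\le C\gamma\,(\xi\log(B/\gamma))^3$.
\end{lemma}

\begin{proof}
(i) Let $U\in\cL_r$ be defined by $f$. Fix a letter $a$ and put
\[ f'(u_1,\dots,u_r)=U(u_1\dots u_ra^r)-U(u_2\dots u_ra^r). \]
Then $f'-f=\phi(u_1,\dots,u_{r-1})-\phi(u_2,\dots,u_r)$, where $\phi$ is the contribution of the windows starting in $a^r$.
Hence $f'$ also defines $U$, and $|f'|\le4r\|U\|$. Counting windows gives the three bounds with $Cr^3\|U\|$.
Now sum over $r$.

(ii) Let $r=\lceil\xi\log(B/\gamma)\rceil$. For each $j\ge1$ approximate $U$ in $\cL_{jr}$ with error at most $2^{2-j}\gamma$,
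and write $U$ as a telescoping sum.
\end{proof}

The \emph{pressure} of $U\in\cX$ is $p(U)=\lim_nn^{-1}\log\big(2^{-n}\sum_{v\in\{\pm\}^n}e^{U(v)}\big)$.
It exists by approximation from the case $[U]<\infty$, in which Lemma~\ref{Lsemi}(i) and subadditivity give
\begin{equation}\label{fekete}
\log\Big(2^{-n}\sum_{v\in\{\pm\}^n}e^{U(v)}\Big)=np(U)+O([U]).
\end{equation}
The pressure is convex and monotone, and $p(U+an)=p(U)+a$.

We need the following special case of \cite[Theorem~2.1]{CMT}. There is an absolute constant $b_0>0$ with this property.
Let $\nu$ be a probability measure on a finite product space, proportional to $e^g$ times an arbitrary product measure,
and let $H(g)\le b_0$. Then for all $f\ge0$
\begin{equation}\label{AT}
\Ent_\nu f\le2\sum_i\nu(\Ent_if).
\end{equation}
Here $\Ent_\nu f=\nu(f\log f)-\nu(f)\log\nu(f)$, and $\Ent_i$ refers to the conditional law of coordinate $i$ given the others.
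(In the notation of \cite{CMT}, $1\le\alpha_{i,k}\le e^{H_{ik}}$ and $\delta_{i,k}\le2\sinh H_{ik}$.)
By Hoeffding's lemma and Herbst's argument, \eqref{AT} implies
\begin{equation}\label{herbst}
\log\nu\big(e^{f-\nu(f)}\big)\le\tfrac14\sum_i(\osc_if)^2\qquad\text{for every real }f.
\end{equation}
We take $b$ to be a sufficiently small multiple of $b_0$.

\begin{definition}
A function $A\in\cX$ is a \emph{reference} if $p(A)=0$ and $[A]\le2b$.
A function $\Phi\in\cB\cap\cX$ is \emph{admissible} if $[\Phi]\le b$, $[\hR\Phi]\le b$,
and $|\log Se^\Phi-\hR\Phi|\le C_\Phi n^{-2}$ for some constant $C_\Phi$.
\end{definition}

Given a reference $A$, let $\pi_n$ be the probability measure on $\{\pm\}^n$ proportional to $e^A$.
Applying \eqref{herbst} to $tU$ and letting $t\to0$ shows that $\pi(U)=\lim_n\pi_n(U)/n$ exists when $[U]<\infty$, and that
\begin{equation}\label{subg}
0\le p(A+U)-\pi(U)\le C[U]^2.
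\end{equation}
By continuity the limit exists on all of $\cX$. For $\alpha>0$ put
\[ N_\alpha(U)=\alpha\max_\pm p(A\pm U/\alpha). \]
By convexity this is nonincreasing in $\alpha$. It interpolates between the mean and the norm:
\begin{equation}\label{Nalpha}
|\pi(U)|\le N_\alpha(U)\le|\pi(U)|+C[U]^2/\alpha,\qquad \|U\|\le N_\alpha(U)+\alpha.
\end{equation}
For the last inequality note that $\|A\|\le6b$, and that $p(U)\ge U(v)/|v|-\log2$ for every $v$, as one sees from the words $v^k$.

We can now state the result of this section.

\begin{theorem}\label{T4}
For small $\eps$ there are numbers $\lambda,D$ and functions $\Phi,\ell,\chi\in\cX$, invariant under the spin flip and with
finite seminorms, such that the following holds.
\begin{itemize}
\item[(a)] $\Phi$ is admissible, $A=2\Phi+\lambda n$ is a reference, $\pi(\ell)=1$ and $\pi(\chi)=0$.
\item[(b)] Put $\Phi^\eta=\Phi+\eta\ell+\eta^2\chi$. For $|\eta|\le\eta_0$, on all words in $\pm$,
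\begin{equation}\label{main}
\log Se^{\Phi^\eta}=\Phi^\eta+(\lambda+D\eta^2)n+O\big(n|\eta|^{7/3}+n^{-100}\big).
\end{equation}
\item[(c)] As $\eps\to0$, $\lambda\to\log4$, $D\to1$, and $\|\Phi+n\log2\|+\|\ell-n\|+\|\chi\|\to0$.
\end{itemize}
The constants $\eta_0>0$ and $C_\Phi$, and the constant in \eqref{main}, may depend on $\kappa,q,\delta_0$ but not on $\eps$.
\end{theorem}

\subsection{Contraction of entropy}

By \eqref{sym}, $P_\Phi$ is reversible with respect to the measure $\fm_\Phi=\omega\,e^\Phi\,Se^\Phi$ on words in $\pm$.
Let $\pi_n^\Phi$ be its normalized restriction to $\{\pm\}^n$. We write $\KL$ for relative entropy and put $\theta=32q\le1/16$.

\begin{lemma}\label{Lsdpi}
Let $\Phi$ be admissible and let $n$ be large, depending only on $C_\Phi$. For every probability measure $\nu$ on $\{\pm\}^n$,
\[ \KL(\nu P_\Phi\,\|\,\pi_n^\Phi P_\Phi)\le\theta\KL(\nu\,\|\,\pi_n^\Phi). \]
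\end{lemma}

\begin{proof}
Let $\rho$ be the probability measure on $\{\pm\}^n$ proportional to $e^\Phi$, and let $\rho^x=\rho(\,\cdot\mid v\succ x)$.
Consider the probability measure
\[ \Pi(v,x)\propto\rho(v)\,\one_{x\prec v}\,q^{\#x}(1-q)^{n-\#x}Se^\Phi(x). \]
By \eqref{erase}, its first marginal is $\pi_n^\Phi$ and $P_\Phi(v,\cdot)=\sum_x\Pi(x|v)P_\Phi(x,\cdot)$.
The conditional law of $v$ given $x$ is $\rho^x$. Extend $\nu$ to pairs by $\nu(v,x)=\nu(v)\Pi(x|v)$, and let $\nu^x$ be
its conditional law given $x$. If $f=d\nu/d\pi_n^\Phi$, which we may assume positive, then $\nu(x)/\Pi(x)=\rho^x(f)=:f'(x)$.
A Markov kernel does not increase relative entropy, so it is enough to bound $\Ent_\Pi f'$.

The marginal $\Pi(x)$ is proportional to a product measure times $Se^\Phi(x)\,\rho(v\succ x)$.
By admissibility, $\osc_i$ and $H$ of $\log Se^\Phi$ are at most $Cb$ for large $n$.
Changing $x_i$ from $*$ to $\hat\sigma$ multiplies $\rho(v\succ x)$ by $\rho^x(v_i=\sigma)\in[\frac14,\frac34]$.
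The Dobrushin interdependence matrix $\Lambda$ of $\rho$ has row sums at most $Cb$. By Dobrushin's comparison theorem
\cite[Theorem~8.20]{Ge}, changing $x_k$ changes $\rho^x(v_i=\sigma)$ by at most $\sum_{j\ge1}(\Lambda^j)_{ik}$.
(The case $x_k=*$ is a mixture of the other two.) So $H(\log\rho(v\succ x))\le Cb$, and \eqref{AT} applies to the marginal of $x$.

Fix $x$ with $x_i=*$, and let $x^\sigma$ be $x$ with $\hat\sigma$ at $i$. Then
\[ \Pi(x^\sigma)\le2q\,\rho^x(v_i=\sigma)\,\Pi(x),\qquad
\frac{f'(x^\sigma)}{f'(x)}=\frac{\nu^x(v_i=\sigma)}{\rho^x(v_i=\sigma)}. \]
Let $\psi(y)=y\log y-y+1\ge0$. For any $a>0$, the entropy of a function $g$ is at most the mean of $a\psi(g/a)$.
We use this for $\Ent_if'$ with $a=f'(x)$. Writing a subscript $i$ for the marginal of $v_i$, we get
\[ \Pi(\Ent_if')\le2q\sum_{x:\,x_i=*}\nu(x)\KL(\nu_i^x\,\|\,\rho_i^x). \]
Put $t_i=\nu^x(v_i)-\rho^x(v_i)$. Then $\KL(\nu_i^x\|\rho_i^x)\le2t_i^2$.
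Apply \eqref{herbst} to $\rho^x$ and $\frac12\sum t_iv_i$. The Gibbs variational inequality then gives
$\frac12\sum t_i^2\le\KL(\nu^x\|\rho^x)+\frac14\sum t_i^2$. Hence $\sum_i\KL(\nu_i^x\|\rho_i^x)\le8\KL(\nu^x\|\rho^x)$, and
\[ \Ent_\Pi f'\le32q\sum_x\nu(x)\KL(\nu^x\,\|\,\rho^x)\le\theta\KL(\nu\,\|\,\pi_n^\Phi) \]
by the chain rule.
\end{proof}

The next lemma is the dual form of this inequality. It is here that criticality, in the form $p(A)=0$, is used.

\begin{lemma}\label{Lhyper}
Let $A$ be a reference. Let $\Phi,\Phi'$ be admissible, with $\|\Phi+R\Phi-A\|\le\zeta$ and $\|\Phi'+R\Phi'-A\|\le\zeta$.
Then for all $\alpha>0$
\[ N_{\theta\alpha}(R\Phi'-R\Phi)\le2N_\alpha(\Phi'-\Phi)+C\alpha\zeta. \]
\end{lemma}

\begin{proof}
Put $U=\Phi'-\Phi$ and $U'=R\Phi'-R\Phi$. For a probability measure $\nu$ on words let
\[ \cD(\nu)=\sum_v\nu(v)\log\frac{\nu(v)}{2^{-|v|}e^{A(v)}}. \]
Let $\nu$ be supported on $\{\pm\}^n$ and let $\nu'=\nu P_{\Phi'}$. All $o(n)$ terms below are uniform in $\nu$.
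By \eqref{tails}, the mean length under $\nu'$ is at most $2n+C$.

On words of length $n$ the measure $\fm_{\Phi'}$ equals $2^{-n}e^{A+O(\zeta n)+o(n)}$. Since $p(A)=0$, its total mass there is
$Z_n=e^{O(\zeta n)+o(n)}$. As $\fm_{\Phi'}$ is invariant, $\pi_n^{\Phi'}P_{\Phi'}\le\fm_{\Phi'}/Z_n$.
Therefore Lemma~\ref{Lsdpi} gives
\[ \cD(\nu')\le\KL(\nu'\,\|\,\pi_n^{\Phi'}P_{\Phi'})+C\zeta n+o(n)\le\theta\cD(\nu)+C\zeta n+o(n). \]
Let $a>N_\alpha(U)$. The series $\sum_w2^{-m}e^{A(w)+(U(w)-am)/\alpha}$ converges. So the Gibbs variational inequality gives
$\nu'(U)\le\alpha\cD(\nu')+2an+o(n)$. By \eqref{jensen}, $\nu(U')\le\nu'(U)+o(n)$. Altogether,
\[ \nu(U')-\theta\alpha\cD(\nu)\le(2a+C\alpha\zeta)n+o(n). \]
Maximizing over $\nu$ yields $\theta\alpha\,p(A+U'/(\theta\alpha))\le2a+C\alpha\zeta$.
The bound for $-U'$ follows by exchanging $\Phi$ and $\Phi'$.
\end{proof}

\subsection{Matrix products}

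We need some control of the range of the interaction produced by several applications of $R$. Crude bounds are enough.

For $M\ge2$ let $\cM(M)$ be the set of functions $U(v)=\log\spr(X^v)$ with $\|U\|\le1$. Here $\spr$ is the spectral radius,
$X^v=X^{v_1}\cdots X^{v_n}$, and $X^a$ is a square matrix with all entries at least $1/M$ for each letter $a$.
Since $\spr X^a\le e$, the dimension is at most $eM$. Since $X^a_{ij}X^a_{ji}\le(\spr X^a)^2$, the entries are at most $e^2M$.
By Birkhoff's theorem \cite{Bi}, a positive matrix whose entries differ by a factor at most $L$ contracts Hilbert's projective
metric by the factor $(L-1)/(L+1)$. Consequently there are positive vectors $y,z$, depending on $v$, with
\begin{equation}\label{rankone}
X^v_{ij}=y_iz_j\exp\big(O(e^{-n/8M^2}\log M)\big).
\end{equation}

\begin{lemma}\label{Lmps}
{\rm(i)} If $U\in\cM(M)$, then $\dist(U,\cL_r)\le CMe^{-r/8M^2}$.

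{\rm(ii)} If $\Phi\in\cB\cap\cM(M)$, then $\hR\Phi$ exists and belongs to $\cM(CM)$, and
$|\log Se^\Phi-\hR\Phi|\le e^{-\sqrt n}$ for $n\ge CM^5$. The entries of the new matrices are power series with
nonnegative coefficients in the entries of the old ones.

{\rm(iii)} Multiply each entry of the matrices of $U\in\cM(M)$ by a complex number within $cM^{-3}$ of $1$.
Then the sum of the entries of any sufficiently long product is nonzero.
\end{lemma}

\begin{proof}
(i) Let $|X|$ be the sum of the entries of $X$, and put $f(u)=\log(|X^{u_1\dots u_r}|/|X^{u_2\dots u_r}|)$ for a word $u$ of length $r$.
By \eqref{rankone}, appending letters to $u$ changes $f(u)$ by at most $CMe^{-r/8M^2}$.
Now write $\log|X^{v^k}|$ as a telescoping sum, divide by $k$ and let $k\to\infty$.

(ii) Cut the strip through its up-triangles. Label a cut by $(s,\sigma,i)$, where $s$ is the spin of the triangle, $\sigma$ is the
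spin at its apex, and $i$ is an index of the matrices $X$. For a letter $a$, let $Y^a$ have the entries
\[ Y^a_{(s,\sigma,i),(s',\sigma',i')}=\sum_{d\ge0}2^{-2d-1}\sum_{s_1,\dots,s_d}\
\sum_{\substack{\sigma_0,\dots,\sigma_d\\ \sigma_0=\sigma,\ \sigma_d=\sigma'}}
B\cdot(X^{\sigma_1}\cdots X^{\sigma_d})_{ii'}. \]
The sums run over the spins of a fan of $d$ down-triangles and of its upper vertices. The factor $B$ is the product of $g(a)$,
of the factors of the bonds along $s,s_1,\dots,s_d,s'$, and of those from $s_1,\dots,s_d,s'$ to the upper slice.
The term $d=1$ shows that all entries are at least $c/M$.

By construction $\tr Y^v=\sum_wS(v,w)\tr X^w+O(Me^{\iota n})$, where the last term comes from $d_1=\dots=d_n=0$.
By \eqref{rankone}, $\log\tr X^w=\Phi(w)+O(e^{-m/8M^2}\log M)$. Together with \eqref{tails} this gives
\[ \tr Y^v=Se^\Phi(v)\big(1+O(M^Ce^{-cn/M^2})\big). \]
So the matrices $Y^a$ are finite and $\hR\Phi(v)=\log\spr Y^v$. It remains to apply \eqref{rankone} to them.

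(iii) Split the product into blocks of lengths between $CM^3$ and $2CM^3$, with $C$ large. If $c$ is small, each perturbed block has
entries $y_iz_j(1+e_{ij})$ with $|e_{ij}|\le1/10$. Suppose that a row vector is a nonzero multiple of $(z'_i(1+e_i))_i$, with $z'$ positive
and $|e_i|\le1/4$. Its product with such a block is a nonzero multiple of $(z_j(1+e'_j))_j$, with
$|e'_j|\le\frac1{10}\cdot\frac54\cdot\frac43<\frac14$. The claim follows by induction.
\end{proof}

\subsection{Construction of the fixed point}

Let $\delta\le\delta_0$. We write $X\lesssim Y$ if $X\le\delta^{-C\kappa}Y$ with an absolute $C$.
This notation is used a finite number of times, and we fix $\kappa\le10^{-4}$ so small that always $C\kappa\le1/100$. Put
\[ s=\lceil\log\delta/\log\theta\rceil,\qquad J=J(\delta)=4s. \]
Let $C_1$ be a large absolute constant, exceeding each factor lost below in a single application of $R$.
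We take $q$, and then $\delta_0$, so small that $C_1^{J+2}\le\delta^{-\kappa/4}$. In particular $C^J\lesssim1$ for every absolute $C$.

Let $U$ be a linear combination of at most six elements of $\cM(\delta^{-2\kappa})$, with coefficients at most $1/\delta$ in absolute value.
Lemmas~\ref{Lsemi}(ii) and~\ref{Lmps}(i) show that
\begin{equation}\label{conv}
\|U\|\le\gamma,\quad\delta^4\le\gamma\le1\qquad\Longrightarrow\qquad[U]\lesssim\gamma.
\end{equation}
For a reference $A$ define $R_A\Phi=R\Phi-\pi(R\Phi-\Phi)\,n$. This map preserves $\pi(\Phi)$, and by \eqref{lip}
it is $5$-Lipschitz.

\begin{lemma}\label{Lstep}
Let $A$ be a reference and $\delta\le\zeta\le\delta^{1/5}$. Suppose that $\Psi_0\in\cM(2\delta^{-\kappa})$ satisfies
\[ \|\Psi_0+n\log2\|\le\iota/2,\qquad[\Psi_0]\le b/2,\qquad[\hR\Psi_0]\le b/2, \]
\[ \|\Psi_0+R\Psi_0-A\|\le\zeta,\qquad\|R_A\Psi_0-\Psi_0\|\le\zeta. \]
Put $\Psi_j=R_A^j\Psi_0$. Then $\Psi_J\in\cM(\frac12\delta^{-5\kappa/4})$,
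\[ \|\Psi_J-\Psi_0\|\lesssim\zeta\qquad\text{and}\qquad\|\Psi_{J+1}-\Psi_J\|\lesssim\zeta^3. \]
If $A=\Psi_0+R\Psi_0$, then also $|p(\Psi_J+R\Psi_J)|\lesssim\zeta^{3/2}$.
\end{lemma}

\begin{proof}
For $j\le J+1$ we have $\|\Psi_j-\Psi_0\|\le5^j\zeta\lesssim\zeta$. So $\Psi_j$ stays in $\cB$, and by Lemma~\ref{Lmps}(ii) it belongs to
$\cM(\frac12\delta^{-5\kappa/4})$. By \eqref{conv}, applied to $\Psi_j-\Psi_0$ and $\hR\Psi_j-\hR\Psi_0$, it is admissible.
Also $\|\Psi_j+R\Psi_j-A\|\lesssim\zeta$.

Put $U_j=\Psi_{j+1}-\Psi_j$. Then $\pi(U_j)=0$ and $U_{j+1}=U'-\pi(U')n$, where $U'=R\Psi_{j+1}-R\Psi_j$.
By \eqref{Nalpha} and Lemma~\ref{Lhyper},
\[ N_{\theta\alpha}(U_{j+1})\le2N_{\theta\alpha}(U')\le4N_\alpha(U_j)+\delta^{-C\kappa}\alpha\zeta. \]
Suppose that $\|U_j\|\le\gamma$, where $\delta^4\le\gamma\le1$ and $j+s\le J$. Take $\alpha=\gamma/\sqrt\zeta$.
By \eqref{conv} and \eqref{Nalpha}, $N_\alpha(U_j)\lesssim\gamma\sqrt\zeta$. After $s$ steps we get
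$N_{\theta^s\alpha}(U_{j+s})\lesssim\gamma\sqrt\zeta$. Since $\theta^s\le\zeta$, the last inequality in \eqref{Nalpha} gives
\[ \|U_{j+s}\|\lesssim\gamma\sqrt\zeta. \]
Using this four times, starting from $\|U_0\|\le\zeta$, we obtain $\|U_J\|\lesssim\zeta^3$.

For the last claim put $U=\Psi_J-\Psi_0$, $U'=R\Psi_J-R\Psi_0$ and $\alpha=\sqrt\zeta$. Since $\pi(U)=0$, the same estimates give
$N_\alpha(U)\lesssim\zeta^{3/2}$ and $N_{\theta\alpha}(U')\lesssim\zeta^{3/2}$. By convexity,
$|p(A+U+U')|\le N_{1/2}(U)+N_{1/2}(U')$, and $N_\alpha$ is nonincreasing in $\alpha$.
\end{proof}

Let $\delta_{k+1}=\delta_k^{5/4}$. At stage $k$ the symbol $\lesssim$ refers to $\delta=\delta_k$.
We construct $\Phi_k\in\cM(\delta_k^{-\kappa})$ such that
\begin{gather}
p(\Phi_k+R\Phi_k)=0,\qquad\dist(R\Phi_k-\Phi_k,\mathbb Rn)\le\delta_k/2,\label{ind1}\\
\max\big\{\|\Phi_k+n\log2\|,\ [\Phi_k],\ [\hR\Phi_k]\big\}\le\delta_0^{1/2}+\sum_{i<k}\delta_i^{1/2}.\label{ind2}
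\end{gather}
For small $\delta_0$ the right side of \eqref{ind2} is less than $\min(\iota,b)/4$.

The function $a\mapsto p(\Psi+an+R(\Psi+an))$ is continuous and increases at rate at least one. Choose $\Phi_0=an$ so that the equality
in \eqref{ind1} holds. As $\eps\to0$, $\hR(an)\to-n\log(1-e^a)$ in norm, so $\Phi_0\to-n\log2$ and $\hR\Phi_0\to n\log2$.
In view of \eqref{conv}, the other conditions hold for $k=0$ when $\eps$ is small.

Given $\Phi_k$, apply Lemma~\ref{Lstep} with $\Psi_0=\Phi_k$, $A=\Phi_k+R\Phi_k$ and $\zeta=\delta=\delta_k$.
Put $\Phi_{k+1}=\Psi_J+an$, where $|a|\lesssim\delta_k^{3/2}$ is chosen to restore the equality in \eqref{ind1}.
The distance in \eqref{ind1} is then $\lesssim\delta_k^{3/2}$, hence less than $\delta_{k+1}/2$.
Finally $\|\Phi_{k+1}-\Phi_k\|\lesssim\delta_k$, and \eqref{ind2} follows from \eqref{lip} and \eqref{conv}.

The limit $\Phi=\lim\Phi_k$ satisfies $\|\Phi-\Phi_k\|\lesssim\delta_k$, $[\Phi]\le b/4$, $[\hR\Phi]\le b/4$ and
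\[ R\Phi=\Phi+\lambda n \]
for some $\lambda$. From now on the reference is $A=\Phi+R\Phi=2\Phi+\lambda n$. Note that $R_A\Phi=\Phi$.

\subsection{Expansion around the fixed point}

Put $r_k=\delta_k^{1/4}$ and
\[ G_k(\eta)=R_A^{J(\delta_k)}(\Phi_k+\eta n),\qquad\lambda_k(\eta)=\pi\big(RG_k(\eta)-G_k(\eta)\big). \]
For $|\eta|\le r_k$, Lemma~\ref{Lstep} applies with $\zeta=12r_k$. It gives
\begin{equation}\label{Gk}
\|RG_k(\eta)-G_k(\eta)-\lambda_k(\eta)n\|\lesssim r_k^3.
\end{equation}
Since $R_A$ is $5$-Lipschitz and $\|\Phi_{k+1}-\Phi_k\|\lesssim\delta_k$, it follows that for the same $\eta$
\begin{equation}\label{Gdiff}
\|G_{k+1}(\eta)-G_k(\eta)\|+|\lambda_{k+1}(\eta)-\lambda_k(\eta)|\lesssim r_k^3.
\end{equation}

\begin{lemma}\label{Lsmooth}
For $|\eta|\le\delta_k^{1/5}$, the third derivatives in $\eta$ of $\lambda_k(\eta)$ and of $G_k(\eta)(v)/|v|$ are $\lesssim1$, uniformly in $v$.
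\end{lemma}

\begin{proof}
Write $\delta=\delta_k$. For $z=(z_0,\dots,z_{J+1})$ put
\[ \Theta_0=\Phi_k+z_0n,\qquad\Theta_{j+1}=R\Theta_j+(z_{j+1}-\lambda)n. \]
For real $|z_i|\le\delta^\kappa$ all $\Theta_j$ lie in $\cB\cap\cM(\delta^{-2\kappa})$. By Lemma~\ref{Lmps}(ii), their matrix entries are
power series in the $e^{z_i}$ with nonnegative coefficients. So the entries are analytic and $\lesssim1$ on the complex polydisc of radius $\delta^\kappa$.
By Cauchy's estimates, Lemma~\ref{Lmps}(iii) applies to them on a polydisc of radius $\delta^{C\kappa}$.

On this polydisc, for large $l$, the logarithm of the sum of the entries of $X^{v^l}$, divided by $l|v|$, is analytic.
Its real part is at most $2$, and its value at $0$ is real and at least $-2$. By the theorems of Borel--Carath\'eodory and Vitali,
$\Theta_j(v)/|v|$ extends to an analytic function bounded by $C$ on the polydisc of half the radius. The same then holds for $\pi(\Theta_j)$.

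We have $\Theta_j=R_A^j(\Phi_k+\eta n)$ when $z_0=\eta$ and $z_{j+1}=\lambda-\pi(R\Theta_j-\Theta_j)$.
The last expression is an analytic function of $z_0,\dots,z_j$. At the origin it is $\lesssim\delta$, and by \eqref{lip} its derivative in $z_i$ there is
at most $3\cdot2^{j-i}$ in absolute value. On a smaller polydisc, still of radius $\delta^{C\kappa}$, this derivative is at most $4\cdot2^{j-i}$.
By induction $|z_j|\le C^j\delta^{-C\kappa}(\delta+|\eta|)$ as long as we remain in that polydisc. So we do remain there for all complex
$|\eta|\le\delta^{C'\kappa}$, if $C'$ is large enough. Cauchy's estimate in $\eta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $Q_k(\eta)$ be the quadratic polynomial that interpolates $G_k$ at $\eta=0,\pm r_k$. Note that $r_k=\delta_{k+1}^{1/5}$.
By Lemma~\ref{Lsmooth} and \eqref{Gdiff}, for $|\eta|\le r_k$ the functions $Q_k,G_k,G_{k+1},Q_{k+1}$ are at distances $\lesssim r_k^3$ from each other.
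So the coefficient of $\eta^i$ in $Q_{k+1}-Q_k$ has norm $\lesssim r_k^{3-i}$. By \eqref{conv} its seminorm obeys the same bound.
Hence $Q_k$ converges to a polynomial $\Phi^\eta=\Phi+\eta\ell+\eta^2\chi$ with $[\ell],[\chi]<\infty$.
The same argument applies to $\lambda_k$. We obtain numbers $\lambda',D$ such that for $|\eta|\le r_k$
\begin{equation}\label{taylor}
\|G_k(\eta)-\Phi^\eta\|+|\lambda_k(\eta)-\lambda-\lambda'\eta-D\eta^2|\lesssim r_k^3.
\end{equation}
Since $\pi(G_k(\eta))=\pi(\Phi_k)+\eta$, we have $\pi(\ell)=1$ and $\pi(\chi)=0$.
Every step of the construction preserves invariance under the spin flip.

Let $|\eta|\le\eta_0:=r_0$ and $n\ge\delta_0^{-11\kappa}$; for smaller $n$ the required bounds are trivial. Take the largest $k$ with
$|\eta|\le r_k$ and $n\ge\delta_k^{-11\kappa}$. Lemma~\ref{Lmps}(ii) applies to $G_k(\eta)$ on words of length $n$.
Together with \eqref{jensen}, \eqref{Gk} and \eqref{taylor} it gives
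\[ \log Se^{\Phi^\eta}=\Phi^\eta+(\lambda+\lambda'\eta+D\eta^2)n+O\big(nr_{k+1}^{7/3}+e^{-\sqrt n}\big), \]
because $\delta_k^{-1/100}r_k^3\le r_{k+1}^{7/3}$. By the maximality of $k$, either $r_{k+1}<|\eta|$ or $r_{k+1}<n^{-1/(44\kappa)}$.
So the error is as stated in \eqref{main}. With $\eta=0$ and words in five letters, the same comparison gives
$\log Se^\Phi=\hR\Phi+O(n^{-100})$. Thus $\Phi$ is admissible.

To see that $\lambda'=0$, consider
\[ \sum_v\omega(v)e^{\Phi^{-\eta}(v)}Se^{\Phi^\eta}(v)=\sum_v\omega(v)e^{A(v)+\lambda'\eta n+O(\eta^2n+1)}. \]
By \eqref{sym} this is an even function of $\eta$. If $\lambda'\ne0$, then, as $p(A)=0$, it would be finite for small $\eta$ of one sign
and infinite for small $\eta$ of the other.

Finally, fix $k$ and let $\eps\to0$. Then $\Phi_k\to-n\log2$, $G_k(\eta)\to(\eta-\log2)n$, and
$\lambda_k(\eta)\to\log4-\eta-\log(2-e^\eta)=\log4+\eta^2+O(\eta^3)$.
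Since \eqref{taylor} is uniform in $\eps$, this proves (c).
\end{proof}

\section{The infinite-volume measure}

In this section we prove Theorem~\ref{T1}. The parameters $\kappa,q,\delta_0$ are now fixed, and constants may depend on them,
but not on $\eps$. We consider the weak model with $\lambda$ from Theorem~\ref{T4}. All words are in the letters $\pm$.

\subsection{A harmonic function}

Put
\[ K(v,w)=e^{-\Phi(v)-\lambda n}S(v,w)e^{\Phi(w)},\qquad G=\sum_{t\ge0}K^t,\qquad W=G\one_{\{n=1\}}. \]
Let $o$ be a word of length one. Up to a constant factor, $K^NW(o)$ is the total weight of the closed triangulations of height at least $N$.
The kernel $K$ is symmetric with respect to $\fm=\omega e^A$, and $\fm(v)\asymp\pi_n(v)/n$ by \eqref{fekete}.
Moreover $K(v,\cdot)=z(v)P_\Phi(v,\cdot)$, where $z=K1=1+O(n^{-100})$.

Write $\Delta U=U(w)-U(v)$. Then \eqref{main} says that
\begin{equation}\label{mgf}
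Ke^{\eta\Delta\ell+\eta^2\Delta\chi}=\exp\big(D\eta^2n+O(n|\eta|^{7/3}+n^{-100})\big).
\end{equation}
Expand this at $\eta=\pm n^{-30}$, using \eqref{tails} for the remainder. We get
\begin{equation}\label{mom}
K\Delta\ell=O(n^{-39}),\qquad K(\Delta\ell)^2=2Dn-2K\Delta\chi+O(n^{-9}).
\end{equation}
On $\{m\le2n\}$ we have $|\Delta\chi|\le n$. So \eqref{mgf} with $\eta=\pm n^{-1/2}$ and $\eta=\pm(n^{-1}\log n)^{1/2}$ gives
\begin{equation}\label{jump}
K(\Delta\ell)^4\le Cn^2,\qquad K\big(v,\{|\Delta\ell|>C\sqrt{n\log n}\}\big)\le Cn^{-3}.
\end{equation}

\begin{lemma}\label{Lh}
For small $\eps$ we have $Gn^{-1/2}\le C\sqrt n$ and $W\asymp1$. There is a function $h\asymp n$, invariant under the spin flip,
with $Kh=h$ and $h=\ell+O(1)$.
\end{lemma}

\begin{proof}
We may assume that $\|\ell-n\|$, $\|\chi\|$ and $|D-1|$ are at most $1/100$. Then $K(\Delta\ell)^2\ge n$ for large $n$.
By Taylor's formula, \eqref{mom} and \eqref{tails}, there is $n_0$, independent of $\eps$, such that for $n\ge n_0$
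\begin{equation}\label{lyap}
K\sqrt\ell\le\sqrt\ell-cn^{-1/2},\qquad K\ell^{-1}\ge\ell^{-1}+cn^{-2}.
\end{equation}
Now fix $v$ and let $\eps\to0$. The distribution of $m$ under $K(v,\cdot)$ converges, with uniform exponential tails, to that of a sum of $n$
independent geometric variables of mean one, restricted to $m\ge1$. This has two consequences. By strict concavity,
the first inequality in \eqref{lyap} also holds for $n<n_0$ when $\eps$ is small, with a smaller $c$. And, in view of \eqref{mom},
\begin{equation}\label{defect}
\sup_vn^2|K\ell-\ell|\to0\qquad(\eps\to0).
\end{equation}
Iterating the first inequality in \eqref{lyap} gives $Gn^{-1/2}\le C\sqrt n$ and $K^t\sqrt n\le C\sqrt n$.
Since $1\le\sqrt{L/n}+\sqrt{n/L}$ for every $L$, it follows that $K^t1\to0$ pointwise.

For $v$ with $n\ge n_0$, let $E(v,w)$ be the total $K$-weight of the paths from $v$ that are stopped at their first visit to $\{n<n_0\}$
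and end at $w$. Let $G'$ be the Green kernel of the paths that stay in $\{n\ge n_0\}$. Then $G=G'+EG$.
If $n_0$ was taken large enough, the functions $f_1=2-\ell^{-1}$ and $f_2=1+\ell^{-1}$ satisfy $Kf_1\le f_1-cn^{-2}$ and $Kf_2\ge f_2$ on $\{n\ge n_0\}$.
Iterating, and using $K^t1\to0$, we get
\[ cG'n^{-2}+Ef_1\le f_1,\qquad Ef_2\ge f_2. \]
Thus $E1\asymp1$ and $G'n^{-2}\le C$. On the finite set $\{n<n_0\}$ we already know that $c\le W\le Gn^{-2}\le C$.
Hence these bounds hold everywhere. Put $h=\ell+G(K\ell-\ell)$. Then $Kh=h$, and $\sup|h-\ell|$ is small by \eqref{defect}.
\end{proof}

Let $(w_t)$ be the Markov chain with the kernel $P(v,w)=K(v,w)h(w)/h(v)$, and let $n_t=|w_t|$.
We write $\EE_v$ for the chain started at $v$. Start it from a uniform word of length one, and for each step sample the strip and its triangle spins
in proportion to their weights. This defines a measure $\PP$ on infinite configurations of the weak model, with $k_t=n_t$.

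By Lemma~\ref{Lh} and the symmetry of $K$,
\begin{equation}\label{green}
\sum_t\EE_vn_t^{-3/2}\le Cn^{-1/2},\qquad\sum_t\PP(w_t=v)\asymp\fm(v)W(v)h(v)\asymp\pi_n(v).
\end{equation}
In particular the chain spends a bounded mean time at each length, and $n_t\to\infty$ a.s.

Let $[U]<\infty$. By \eqref{fekete}, \eqref{subg} and Chernoff's bound, there is $C_U$ such that
$\pi_n(|U-\pi(U)n|>C_U\sqrt{n\log n})=O(n^{-2})$. So \eqref{green} gives
\begin{equation}\label{typical}
\sum_t\PP\big(|U(w_t)-\pi(U)n_t|>C_U\sqrt{n_t\log n_t}\,\big)<\infty.
\end{equation}
Take $U=\ell$, and use \eqref{jump}, \eqref{green} and the Borel--Cantelli lemma. We find that a.s.
\begin{equation}\label{steps}
|n_{t+1}-n_t|\le C\sqrt{n_t\log n_t}\qquad\text{for all large }t.
\end{equation}

\subsection{Scaling limit and dimension}

We have $h(w)/h(v)=1+(\Delta\ell+O(1))/h(v)$. Hence, by \eqref{mom}, \eqref{jump} and \eqref{tails},
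\[ P\Delta\ell=\frac{K(\Delta\ell)^2}{h}+O(n^{-1/2}),\qquad P(\Delta\ell)^2=K(\Delta\ell)^2+O(\sqrt n),\qquad P(\Delta\ell)^4\le Cn^2. \]
The drift is bounded, so
\begin{equation}\label{mean}
\EE n_t\le C(t+1).
\end{equation}
By \eqref{typical}, a.s.\ $\ell(w_t)\sim n_t$ and $\chi(w_t)=o(n_t)$. The conditional probabilities, given $w_{t-1}$, of the events in \eqref{typical}
also tend to zero a.s. Therefore $K|\chi|(w_t)=o(n_t)$. By \eqref{mom}, a.s.
\[ P\Delta\ell\,(w_t)\to2D,\qquad P(\Delta\ell)^2(w_t)\sim2D\,\ell(w_t). \]
We apply the diffusion approximation theorem \cite[Theorem~7.4.1]{EK} to $N^{-1}\ell(w_{\lfloor Nt\rfloor})$.
It requires that the limiting martingale problem be well posed, that the accumulated conditional drift and variance converge in probability,
and that the largest jumps tend to zero in $L^2$, all up to exit from bounded sets. The last two conditions follow from the estimates above.
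The limit solves
\[ dX_t=2D\,dt+\sqrt{2DX_t}\,d\widetilde B_t,\qquad X_0=0, \]
where $\widetilde B$ is a linear Brownian motion. This equation is well posed, and its solution has the law of $\frac D2|B_t|^2$.
Since $\ell(w_t)\sim k_t$, statement (c) of Theorem~\ref{T1} holds for $\PP$.

Let $a>0$. By \eqref{mean}, $\EE F(T_N)\le CN^2$. By \eqref{green}, the number of slices shorter than $N^{1-a}$ has mean at most $CN^{1-a}$.
Markov's inequality and the Borel--Cantelli lemma show that a.s.
$\frac12N^{2-a}\le F(T_N)\le N^{2+a}$ for all large $N=2^i$. By monotonicity, statement (d) holds for $\PP$.

\subsection{Convergence of the finite-volume measures}

\begin{lemma}\label{Lliouville}
Every bounded function $u$ with $Pu=u$ is constant.
\end{lemma}

\begin{proof}
Put $\Gamma=P(\Delta u)^2$ and $\bar u_n=\pi_n(u)$. The process $u(w_t)$ is a bounded martingale, so $\sum_t\EE\Gamma(w_t)<\infty$.
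By \eqref{green}, $\sum_n\pi_n(\Gamma)<\infty$.

Apply Lemma~\ref{Lsdpi} to $\nu=(1+tf)\pi_n^\Phi$, with $f$ of mean zero, and let $t\to0$. We find that for large $n$,
if $v$ has law $\pi_n^\Phi$ and $w$ has law $P_\Phi(v,\cdot)$, then
\begin{equation}\label{corr}
\text{any functions of $v$ and of $w$ have correlation at most }\sqrt\theta.
\end{equation}
In particular the mean of $(u(w)-u(v))^2$ is at least $(1-\theta)\Var u(v)$. Now $\pi_n^\Phi\asymp\pi_n$, and $P\ge cP_\Phi$ on $\{m\ge n/2\}$.
So $\Var_{\pi_n}u\le C\pi_n(\Gamma)+O(e^{-cn})$, which is summable. By \eqref{green}, $u(w_t)-\bar u_{n_t}\to0$ a.s.

Let $v'$ be $v$ with the letter $+$ appended. Adding a vertex with an empty fan changes a bounded number of bonds.
Together with Lemma~\ref{Lsemi}(i) this gives $P(v',w)\ge cP(v,w)$ and $\pi_{n+1}(v')\asymp\pi_n(v)$.
Averaging $(u(v')-u(v))^2\le2(u(v')-u(w))^2+2(u(w)-u(v))^2$ over $P(v,\cdot)$ gives
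$(u(v')-u(v))^2\le C\Gamma(v')+C\Gamma(v)$. Since the variances are summable, we conclude that
\begin{equation}\label{energy}
\sum_n(\bar u_{n+1}-\bar u_n)^2<\infty.
\end{equation}

Suppose that $u$ is not constant. The chain is irreducible, so $\lim u(w_t)$ is not a.s.\ constant. Hence there are two trajectories,
both tending to infinity and satisfying \eqref{steps}, along which $\bar u_{n_t}$ has different limits.
For large $L$, both visit every subinterval of $[L,2L]$ of length $l=C\sqrt{L\log L}$.
By the Cauchy--Schwarz inequality each such interval contributes at least $c_u/l$ to \eqref{energy}, with $c_u>0$.
So the contribution of $[L,2L]$ is at least of order $L/l^2\asymp1/\log L$. The sum over $L=2^i$ diverges, contradicting \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Put $u_N=K^NW/h=P^Nu_0$. This sequence is nonincreasing, and $u_0\asymp1/n$.
By \eqref{mean} and Jensen's inequality, $u_N(o)\ge c/N$.

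We claim that $u_N\le C/N$ everywhere. From $y^{-1}\le N^{-1}+\sqrt Ny^{-3/2}$ and \eqref{green} we get
\[ Nu_N(v)\le\sum_{t<N}\EE_vu_0(w_t)\le C+C\sqrt{N/n}. \]
By \eqref{green} and the strong Markov property, the mean time spent in $\{L\le n\le2L\}$ is at most $CL$ from any starting word.
Hence $\sum_{t<N}\EE_vn_t^{-1/2}\le C\sqrt N$, and
\[ Nu_{2N}(v)\le\sum_{t<N}\EE_vu_N(w_t)\le C+CN^{-1/2}\sum_{t<N}\EE_vn_t^{-1/2}\le C. \]

So the total weight of the weak model is finite, and the probability that the height is at least $N$ is $u_N(o)/u_1(o)\asymp1/N$.
In particular $|V(T)|$ has no exponential moment, so the total weight is infinite for every smaller $\lambda$.
By Lemma~\ref{Lred}, our $\lambda$ corresponds to $\mucr(\beta)$, and (a) follows.

Let $a_N=K^N\one_{\{n=1\}}(o)$, so that $\sum_{j\ge N}a_j\le C/N$. The operator $K$ is conjugate to the reversible Markov kernel $P$,
so it is a self-adjoint contraction in $L^2(\fm)$. By the spectral theorem, $a_N\le a_{2j}$ whenever $2j\le N$. Hence $a_N\le CN^{-2}$.
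For each fixed $v$ it follows that
\[ 0\le u_N(v)-u_{N+1}(v)=\frac{K^N\one_{\{n=1\}}(v)}{h(v)}\le\frac{a_{N+1}}{K(o,v)h(v)}=O(N^{-2}). \]
The functions $u_N/u_N(o)$ are uniformly bounded. By the last display, each of their pointwise limit points $u$ satisfies $Pu=u$.
By Lemma~\ref{Lliouville}, $u\equiv1$. Thus $u_{N-j}(v)/u_N(o)\to1$ for all $v$ and $j$.

Conditionally on height at least $N$, the law of the first $j$ strips has density $u_{N-j}(w_j)/u_N(o)$ with respect to $\PP$.
So the weak model converges locally to $\PP$. Lemma~\ref{Lred} now gives (b), and shows that $T$ has the same law under $\PP_\beta$ and $\PP$.
Statements (c) and (d) were proved above.
\end{proof}

\section{Spontaneous magnetization at low temperature}

In this section we prove Theorem~\ref{T2} by Peierls' method. The task is to count contours under the annealed law of $T$.
We start with a local version of \eqref{tails}.

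\begin{lemma}\label{Larc}
Condition $\PP$ on the configuration up to slice $i$. Let $I$ be an arc of $L$ consecutive vertices of this slice, and let $d(I)=\sum_{u\in I}d_u$.
Then $d(I)<L/2$ with probability at most $Ce^{-cL}$. For $y\ge2L$, $d(I)\ge y$ with probability at most $Ce^{-cy}$.
\end{lemma}

\begin{proof}
If $I$ is the whole slice, this follows from \eqref{tails} and $h\asymp n$. Otherwise, condition also on the fans and up-triangles of the vertices outside $I$,
together with the spins of these triangles and of their vertices. Let $m'$ be the number of down-triangles among them.
By Lemma~\ref{Lsemi}(i), $\Phi$ is additive under concatenation up to a bounded error. So the conditional weight of $(d_u)_{u\in I}$ with sum $d\ge1$
is proportional to $(d+m')2^{-d}$, up to a factor between $e^{\pm(2\iota(L+d)+C)}$. The upper bound also holds for $d=0$.
The ratio of $d+m'$ to its value at any $d'\ge L/2$ is at most $1+2d/L$. We conclude by Cram\'er's bounds, as for \eqref{tails}.
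\end{proof}

Call a simple cycle of $T^*$ \emph{winding} if it goes around the cylinder. A non-winding cycle bounds a disc, and \emph{encloses} the vertices in it.
Let $u$ be a vertex of slice $i$ and let $l\ge2$. Denote by $\mathcal C(u,l)$ the set of cycles of length $l$ that lie above slice $i$ and pass through
the fan of $u$ or through the up-triangle following it. Every cycle belongs to one of these sets.
Since the degrees of $T^*$ are at most three, $\#\mathcal C(u,l)\le(d_u+1)2^l$.
Let $Y$ be the largest number of vertices of a single slice that are enclosed by a non-winding cycle of $\mathcal C(u,l)$.

\begin{lemma}\label{Lcycle}
Conditionally on $T_i$, the mean of $Y^2$ is at most $C^l$, and the probability that $\mathcal C(u,l)$ contains a winding cycle is at most $C^lk_i^{-10}$.
\end{lemma}

\begin{proof}
Let $L\ge1$, and suppose first that $(2l+2)L<k_i$. From each of the vertices $u+aL$, $-l\le a\le l+1$, follow the leftmost upward edge for $l$ steps.
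If two neighbouring paths bound an arc $I$ of one slice, then their distance along the next slice is $d(I)$.
By Lemma~\ref{Larc}, outside an event of probability
\begin{equation}\label{bad}
Cl^2\exp(-c2^{-l}L),
\end{equation}
all $2l+1$ gaps stay between $2^{-l}L$ and $2^lL$. In that case the triangles attached to $u$ have $l+1$ disjoint vertical paths on each side.
A cycle of length $l$ crosses at most $l$ of them. So every cycle of $\mathcal C(u,l)$ stays between the two outermost paths.
It is therefore non-winding, and $Y\le(2l+2)2^lL$.

If $(2l+2)L\ge k_i$, apply Lemma~\ref{Larc} to whole slices. Outside an event of probability at most \eqref{bad}, the slices $i,\dots,i+l$
have at most $(2l+2)2^lL$ vertices each, which gives the same bound on $Y$.
As $L$ is arbitrary, the first claim follows. For the second take $L=\lfloor k_i/(2l+3)\rfloor$; if this is zero, the claim is trivial.
\end{proof}

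\begin{proof}[Proof of Theorem~\ref{T2}]
The edges of $T^*$ that separate opposite Ising spins form an even subgraph. Its components are the \emph{contours}.
On a closed triangulation they are disjoint cycles. Given $T$, a fixed cycle of length $l$ is a contour with probability at most $\tau^l$, where $\tau=e^{-2\beta}$.
So a fixed triangle lies on a contour of length at least $l$ with probability at most $\sum_{l'\ge l}(2\tau)^{l'}$.
These bounds concern local events and pass to $\PP_\beta(\,\cdot\mid T)$. The same is true of the DLR equations.
Thus, for a.e.\ $T$, the spins follow a Gibbs measure in which all contours are finite.

Let $Z$ be the number of winding contours. Let $Z_j$ be the number of pairs formed by a non-winding contour and a vertex of slice $j$ enclosed by it.
By Lemma~\ref{Larc}, $d_u$ has a bounded conditional second moment. Lemma~\ref{Lcycle} and the Cauchy--Schwarz inequality,
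followed by \eqref{green} and \eqref{mean}, give
\begin{align*}
\EE_\beta Z&\le\sum_{l\ge2}(C\tau)^l\sum_{i\ge0}\EE k_i^{-4}\le C\tau^2,\\
\EE_\beta Z_j&\le\sum_{l\ge2}(C\tau)^l\sum_{(j-l)^+\le i\le j}\EE k_i\le C\tau^2(j+1).
\end{align*}
So a.s.\ each vertex $u$ is separated from infinity by a finite number $c(u)$ of contours.
The sign $\varsigma=(-1)^{c(u)}\sigma_u$ is the same for neighbouring vertices, and hence does not depend on $u$.
It is reversed by the global spin flip, and it is unchanged when finitely many spins are changed.

Put $\PP_\beta^\pm=\PP_\beta(\,\cdot\mid\varsigma=\pm1)$. Given $T$, we are conditioning a Gibbs measure on two complementary tail events of probability $1/2$.
This yields two mutually singular Gibbs measures. Only winding contours separate the root from infinity, so $\EE_\beta^+\sigma_0\ge1-C\tau^2$.

For all large $j$ the winding contours lie below slice $j$, and then $\varsigma M_j/k_j\ge1-2\min(1,Z_j/k_j)$. Finally,
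\[ \EE_\beta\min(1,Z_j/k_j)\le\PP(k_j\le\tau j)+\frac{\EE_\beta Z_j}{\tau j}. \]
By Theorem~\ref{T1}(c), and since $D$ is close to $1$, the upper limit of the right side is at most $C\tau$.
\end{proof}

\section{Uniqueness at high temperature}

In this section we prove Theorem~\ref{T3}. The letters of $w_j$ are now the Ising spins of slice $j$.
Call a function on words \emph{odd} if it changes sign under the spin flip, and let $\|\cdot\|_2$ be the norm in $L^2(\fm_\Phi)$.

\begin{lemma}\label{Lodd}
For small $\eps$, every odd function $f$ satisfies $\|Kf\|_2\le\frac12\|f\|_2$.
\end{lemma}

\begin{proof}
The function $P_\Phi f$ is odd, so it has mean zero under $\pi_n^\Phi$. By \eqref{corr},
\[ \pi_n^\Phi\big((P_\Phi f)^2\big)\le\theta\,\pi_n^\Phi P_\Phi(f^2) \]
for all $n$ above a threshold that does not depend on $\eps$. Now let $n$ be below this threshold. For $v,v'$ of length $n$ we have
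$P_\Phi(v,w)/P_\Phi(v',w)=e^{O(\eps(n+m))}$. By \eqref{tails}, the chi-square divergence of $P_\Phi(v,\cdot)$ from $\pi_n^\Phi P_\Phi$ tends to zero with $\eps$.
By the Cauchy--Schwarz inequality, the displayed bound holds for these $n$ as well.

Summing over $n$ and using the invariance of $\fm_\Phi$, we get $\|P_\Phi f\|_2\le\sqrt\theta\,\|f\|_2$.
It remains to recall that $K=zP_\Phi$, that $z\le2$ for small $\eps$, and that $\theta\le1/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The function $M(v)=\sum v_i$ belongs to $\cL_1$ and has $\pi(M)=0$. So \eqref{typical} gives $M_j=O(\sqrt{k_j\log k_j})$ a.s.

For odd $f$ we have $\EE[\sigma_0f(w_j)]=K^j(hf)(+)/h(+)$. By Lemma~\ref{Lodd} this is at most $C2^{-j}\|hf\|_2$ in absolute value.
The words of length $n$ have $\fm_\Phi$-mass of order $1/n$. Therefore
\begin{equation}\label{twopoint}
\big|\EE[\sigma_0M_j/k_j\,;\,k_j\le L]\big|\le C2^{-j}L,\qquad\big|\EE[\sigma_0M_j\,;\,k_j\le L]\big|\le C2^{-j}L^2.
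\end{equation}
The first bound with $L=2^{j/2}$, together with \eqref{mean}, proves the exponential decay.

Let $\langle\cdot\rangle_{T_j}$ be the Ising expectation on $T_j$ with free boundary condition, and put
$\phi_j(T)=\sum_u\langle\sigma_0\sigma_u\rangle_{T_j}$, where $u$ runs over slice $j$.
By Griffiths' inequality these correlations only increase when $T_j$ is extended to a closed triangulation.
Take expectations under $\PP_{\beta,N}$ and let $N\to\infty$. By \eqref{twopoint},
\[ \EE[\phi_j\,;\,k_j\le j^3]\le\EE[\sigma_0M_j\,;\,k_j\le j^3]\le C2^{-j}j^6. \]
By \eqref{mean}, a.s.\ $k_j\le j^3$ for all large $j$. Hence $\phi_j(T)\to0$ a.s.

Slice $j$ separates the root from infinity. So the Simon--Lieb inequality \cite{Li} gives, for the plus state on $T$,
\[ \langle\sigma_0\rangle^+_T\le\sum_u\langle\sigma_0\sigma_u\rangle_{T_j}\langle\sigma_u\rangle_T^+\le\phi_j(T). \]
Thus $\langle\sigma_0\rangle_T^+=0$. The case $\beta=0$ is trivial. For $\beta>0$, Griffiths' inequalities give
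$\langle\sigma_0\rangle_T^+\ge\langle\sigma_0\sigma_u\rangle_T^+\langle\sigma_u\rangle_T^+$ with $\langle\sigma_0\sigma_u\rangle_T^+>0$,
so $\langle\sigma_u\rangle_T^+=0$ for every $u$. The plus and minus states therefore coincide, and the Gibbs measure is unique.
\end{proof}

\end{document}
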